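\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand\fica{\mathsf{FICA}}
\newcommand\fja{\mathsf{FJA}}
\newcommand\Tr{\mathit{Tr}}
\newcommand\Obs{\mathit{Obs}}
\newcommand\comp{\mathsf{comp}}
\newcommand\stend{\mathsf{end}}
\newcommand\call{\mathsf{call}}
\newcommand\fork{\mathsf{fork}}
\newcommand\kw[1]{\mathbf{#1}}
\newcommand\cond[3]{\kw{if}\ #1\ \kw{then}\ #2\ \kw{else}\ #3}
\newcommand\mv[1]{\mathsf{#1}}

\begin{document}

\title{Fork-join automata and decidable equivalence for higher-order concurrency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Decidable equivalence for higher-order concurrency}
\institute{}
\maketitle

\begin{abstract}
Contextual equivalence in Finitary Idealized Concurrent Algol ($\fica$) is undecidable at second order. For terms that call unknown procedures, the known positive results either limit the concurrency of contexts or treat weaker questions, such as equivalence to divergence.

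We prove that contextual equivalence is decidable, at all types and with respect to arbitrary contexts, for \emph{passive} terms. These may use loops, parallel composition and local state, but a parallel branch or an argument of an unknown procedure may only read the local variables declared outside it. We represent passive terms by fork-join automata, and show that the interleaved traces of such an automaton determine its causal and branching structure.

The result is tight in two senses. Equivalence becomes undecidable if branches or arguments may write a captured variable or use a captured semaphore. Moreover, contextual approximation is undecidable already for second-order terms without local declarations and without loops.
\end{abstract}

\section{Introduction}

Game semantics turns a question about all contexts of a program into a question about one set of plays. When such sets are recognised by automata that can be compared, program equivalence becomes decidable. This approach has been very successful for sequential languages~\cite{GMcC00,MW08}.

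Concurrency has proved harder. Finitary Idealized Concurrent Algol ($\fica$) has a fully abstract game model~\cite{GM08}, but an unknown procedure may evaluate its argument in any number of threads at once, and equivalence is undecidable at second order~\cite{GMO06}. Dixon, Lazi\'c, Murawski and Walukiewicz introduced leafy automata in the hope of finding fragments in which some form of equivalence can be decided without restricting contexts~\cite{DLMW21}. They obtained such a fragment for one special case, equivalence to a divergent term. They also showed that equivalence of leafy automata is undecidable with just two levels.

In this paper we decide the full equivalence problem for a large fragment, and show that its defining restriction is necessary. Call a term \emph{passive} if the operands of parallel compositions, and the arguments passed to unknown procedures, access the local state declared around them only by reading variables. Types, loops and the nesting of calls and parallel compositions are unrestricted, as is the use of global variables and semaphores. In particular, every term without local declarations is passive. We prove that \emph{contextual equivalence of passive terms is decidable} (Theorem~\ref{thm:main}). To our knowledge, this is the first such result for $\fica$ terms that pass arguments to unknown procedures and are placed in arbitrary contexts.

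We represent passive terms by \emph{fork-join automata}. Their traces form non-regular languages, in which moves are hard to attribute: a call does not reveal which thread made it, and it may appear long after it became possible. Nevertheless, two reduced automata have the same traces only if they are equal up to unfolding cycles and permuting parallel components (Theorem~\ref{thm:sep}). The proof isolates components by two observations. A component can be silenced by letting it make all the moves available to it. A join can be certified by postponing one answer to the very end of the play.

Inclusion behaves differently. Contextual approximation is undecidable for second-order terms with no declarations and no loops (Theorem~\ref{thm:approx}). It follows that each of the four ways of relaxing passivity makes equivalence undecidable (Theorem~\ref{thm:capture}).

\paragraph{Related work}
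Syntactic Control of Concurrency~\cite{GMO06} decides equivalence by bounding the number of threads in both terms and contexts. Leafy automata~\cite{DLMW21}, split automata~\cite{DLMW21b} and saturating automata~\cite{DM23} represent all of $\fica$. The first two yield fragments with decidable emptiness and related verification problems. Those fragments are incomparable with ours, since they allow arguments to write local variables.

The word ``passive'' comes from Reynolds's Syntactic Control of Interference~\cite{Rey78}. For the basic, sequential form of that language, Laird showed that equivalence is decidable while approximation is not~\cite{Lai05}. His proof uses multitape automata, and does not involve concurrent contexts.

Castellan and Clairambault developed a causal version of the game model and characterised the strategies of pure parallel programs~\cite{CC24}. The runs of our automata are causal objects of that kind, and we show that they can be recovered from plays. Separation results for individual series-parallel pomsets are due to Aceto~\cite{Ace91}, Tschantz~\cite{Tsc94}, and Bloom and \'Esik~\cite{BE96}. Unique decomposition into parallel primes, up to bisimilarity, goes back to Milner and Moller~\cite{MM93}. We must handle branching, loops and unbounded threads while observing only traces, a setting in which equivalence is usually undecidable~\cite{Hir93}.

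\paragraph{Structure of the paper:}
Sections~\ref{sec:fica} and~\ref{sec:games} recall $\fica$ and its game semantics. Section~\ref{sec:fja} introduces fork-join automata, and Section~\ref{sec:sep} solves their equivalence problem. Section~\ref{sec:passive} translates passive terms into the automata. Section~\ref{sec:limits} contains the undecidability results.

\section{Finitary Idealized Concurrent Algol ($\fica$)}\label{sec:fica}

We use the language of~\cite{GM08,DLMW21}, with data values $\{0,\dots,\mathit{max}\}$ for some $\mathit{max}\ge1$. It is a simply typed call-by-name $\lambda$-calculus over the base types $\kw{com}$, $\kw{exp}$, $\kw{var}$ and $\kw{sem}$. Its further constructs are
\[
\begin{array}{l}
\kw{skip},\quad \kw{div},\quad i,\quad \kw{op}(M),\quad M;N,\quad M\parallel N,\quad \cond{M}{N_1}{N_2},\\
\kw{while}\ M\ \kw{do}\ N,\quad M:=N,\quad {!M},\quad \kw{grab}(M),\quad \kw{release}(M),\\
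\kw{newvar}\ x:=i\ \kw{in}\ M,\quad \kw{newsem}\ x:=i\ \kw{in}\ M,
\end{array}
\]
together with the constructors $\kw{mkvar}$ and $\kw{mksem}$, which build a variable or a semaphore from its methods. Parallel composition applies to commands and waits for both. Non-zero values count as true. Grabbing a taken semaphore blocks, and so does releasing a free one. Identifiers bound by $\kw{newvar}$ or $\kw{newsem}$ are called \emph{declared}. An omitted initial value is $0$, which for a semaphore means free.

We write $M\lesssim N$ (\emph{contextual approximation}) if, for every closing context $\mathcal C$ of type $\kw{com}$, whenever $\mathcal C[M]$ may terminate, so may $\mathcal C[N]$. \emph{Contextual equivalence} $M\cong N$ is approximation in both directions. Contexts always range over the whole language.

Every term has a computable $\beta$-normal form in which subterms of function type are $\eta$-expanded. In this \emph{normal form}, every application has the shape $x\,M_1\cdots M_h$, where $x$ is an identifier. We call the $M_j$ \emph{arguments}, and the two immediate subterms of a parallel composition \emph{operands}.

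\section{Game semantics}\label{sec:games}

A play is a sequence of questions and answers exchanged by the context (O) and the term (P). It starts with an initial O-question, and each later move points to an earlier question of the other player. The initial questions and their answers are $\mv{run}/\mv{done}$ for $\kw{com}$, $\mv q/i$ for $\kw{exp}$, $\mv{read}/i$ and $\mv{write}(i)/\mv{ok}$ for $\kw{var}$, and $\mv{grb}/\mv{ok}$ and $\mv{rls}/\mv{ok}$ for $\kw{sem}$. An unanswered question is \emph{pending}. We write $\comp(M)$ for the set of non-empty plays of $M$ without pending questions. These are its \emph{complete} plays, and they are invariant under normalisation.

\begin{theorem}[\cite{GM08}]\label{thm:fa}
For $\Gamma\vdash M,N:\theta$, we have $M\lesssim N$ if and only if $\comp(M)\subseteq\comp(N)$.
\end{theorem}

We need the following description of the complete plays of normal forms. It comes from~\cite{GM08} and is spelled out construct by construct in the translation of~\cite{DLMW21}. Let $M(q,a)$ be the set of $w$ such that $q\,w\,a\in\comp(M)$.
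\begin{itemize}
\item $\kw{skip}(\mv{run},\mv{done})=i(\mv q,i)=\{\epsilon\}$, and $\kw{div}$ has no complete plays. Abstraction only renames moves.
\item The sequential constructs concatenate the contributions of their subterms in order of evaluation. For instance, $(M;N)(q,a)=M(\mv{run},\mv{done})\cdot N(q,a)$ and $(M:=N)(\mv{run},\mv{done})=\bigcup_i N(\mv q,i)\cdot M(\mv{write}(i),\mv{ok})$.
\item $M\parallel N$ interleaves the contributions of $M$ and $N$.
\item $(x\,M_1\cdots M_h)(q,a)$ consists of the sequences $q^x\,u\,a^x$. Here $q^x,a^x$ are the copies of $q,a$ in the type of $x$, and $u$ interleaves any number of complete plays of $M_1,\dots,M_h$, whose initial moves point to $q^x$.
\item A declaration of $x$ keeps those plays in which each question on $x$ is answered immediately, as a memory cell or semaphore would answer it. It then erases the moves on $x$.
\end{itemize}
In the fourth clause, we refer to $q^x$ as a \emph{call} and to the plays of the arguments as \emph{threads}. The first move of a thread \emph{opens} it and the last is its \emph{return}. A call to $x$ points to the opening of the thread that binds $x$, or to the initial move if $x$ is free or bound at the top. So the pointer does not in general identify the thread that made the call.

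\section{Fork-join automata ($\fja$)}\label{sec:fja}

An automaton will describe code that runs inside some number $d$ of nested threads, its \emph{depth}. A \emph{label} at depth $d$ is a P-move together with a level $i\le d$. The level says that the move points to the opening of the $i$th surrounding thread, counted from the outside, or to the initial move if $i=0$.

\begin{definition}
A \emph{fork-join automaton} is defined by induction on its height. It is a finite set of states, each of one of the forms
\[
\stend,\qquad \call\big(\ell;(T_q)_{q\in U};(S_a)_{a\in A}\big),\qquad \fork(D_1,\dots,D_k;Z).
\]
Here $\ell$ is a label, $U$ is a set of O-questions that may point to $\ell$, and $A$ is a set of answers to $\ell$, called \emph{permitted}. The \emph{continuations} $S_a$ and $Z$ are states of the same automaton, and may form cycles. The \emph{components} $D_i$ and the states $T_q$ belong to automata of smaller height, at depths $d$ and $d+1$ respectively.
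\end{definition}

We treat a return as a special call state. Its label is a P-answer, $U$ is empty, and it permits a single dummy answer $\checkmark$, whose continuation is $\stend$. The automata of components have no return states. Each $T_q$ must be a \emph{body} for $q$: it is not $\stend$, the return states of its automaton answer $q$, and only they have the continuation $\stend$.

A \emph{run} is a finite partial order of moves. Write $;$ for series composition of orders and $\parallel$ for disjoint union. The runs of states are generated inductively as follows.
\begin{itemize}
\item The only run of $\stend$ is empty.
\item A run of a fork is $(\rho_1\parallel\dots\parallel\rho_k);\rho$, where $\rho_i$ is a run of $D_i$ and $\rho$ of $Z$.
\item A run of a call is $\ell;(\tau_1\parallel\dots\parallel\tau_n);a;\rho$, where $n\ge0$, $a\in A$, and $\rho$ is a run of $S_a$. Each thread $\tau_j$ is some $q\in U$ followed by a run of $T_q$ with its final $\checkmark$ removed. The moves $q$ and $a$ point to $\ell$, and the labels of level $d+1$ in $\tau_j$ become pointers to $q$.
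\end{itemize}
The \emph{traces} of $S$ are the linearisations of its runs. They form the set $\Tr(S)$. A return counts as a call as long as its $\checkmark$ has not been removed.

A state is \emph{prime} if it is a call, or a fork whose continuation is not $\stend$. An automaton is \emph{reduced} if, at all heights, every state has a run and every fork has at least two components, all prime. We associate a multiset of \emph{primes} with each state of a reduced automaton. It is empty for $\stend$, it is $\{S\}$ for a prime $S$, and it is $\{D_1,\dots,D_k\}$ for $\fork(D_1,\dots,D_k;\stend)$. The runs of a state are the disjoint unions of runs of its primes, and only $\stend$ has an empty run.

\begin{lemma}\label{lem:reduce}
It is decidable whether a state has a run. If it does, one can compute a state of a reduced automaton with the same runs.
\end{lemma}
\begin{proof}
The states with a run are given by a least fixed point. Delete the others, together with the members of the sets $U$ and $A$ that lead to them. Then treat the automata in order of increasing height. In each fork, replace the components by their primes. If no prime remains, identify the fork with its continuation $Z$. These identifications cannot form a cycle, because every state has a run. If a single prime $D$ remains, replace the fork by a fresh copy of the automaton of $D$, entered at $D$ and with $\stend$ redirected to $Z$. All these steps preserve runs. \qed
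\end{proof}

Until the end of Section~\ref{sec:sep}, automata are reduced, and we compare only states of the same depth.

\begin{definition}
\emph{Bisimilarity} is the largest relation $\approx$ such that related states have the same form and satisfy the following conditions.
\begin{itemize}
\item Related calls have the same $\ell$, $U$ and $A$, with $T_q\approx T'_q$ and $S_a\approx S'_a$ for all $q\in U$ and $a\in A$.
\item Related forks have $Z\approx Z'$, and their components can be matched bijectively by $\approx$.
\end{itemize}
\end{definition}
As there are finitely many states, $\approx$ is computable by successive refinement. By induction on runs, bisimilar states have the same runs.

The next facts also follow by induction on runs. We call the minimal moves of a run its \emph{roots}.

\begin{lemma}\label{lem:shape}
Consider a run of a state $S$.
\begin{enumerate}
\item[(a)] Its roots are calls, and the multiset of their labels depends only on $S$. A call state has one root and a fork has at least two. Its maximal moves are O-answers.
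\item[(b)] Every immediate predecessor of a P-move is an O-move. An immediate predecessor of an O-move is either the call it points to or, for an answer, the return of a thread opened on that call.
\item[(c)] If $S$ is prime, then a call whose answer is maximal is either the only root, or lies above the answers to all the roots.
\end{enumerate}
\end{lemma}

\begin{example}\label{ex:hard}
Let $a,b,c,d$ be commands, and write $\bar a$ for the answer to the call $a$. The program $(c;(a\parallel a))\parallel c$ has the trace $c\,c\,\bar c\,a\,\bar c\,a\,\bar a\,\bar a$. Each $\bar c$ seems to trigger one call, as in $(c;a)\parallel(c;a)$, but the second $a$ is merely late.

In $((a\parallel b);d)\parallel c$, neither $\bar a$ nor $\bar c$ triggers anything when played first. Yet $c$ is a whole component, while $a$ is only part of one. The difference shows at the other end of the trace: $\bar c$ can be the last move and $\bar a$ cannot.
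\end{example}

\section{Equivalence of $\fja$}\label{sec:sep}

This section proves our main technical result.

\begin{theorem}\label{thm:sep}
For states of reduced automata, $\Tr(S)=\Tr(S')$ if and only if $S\approx S'$. Consequently, trace equivalence of fork-join automata is decidable.
\end{theorem}

We do not decompose the set of traces directly. Guided by Example~\ref{ex:hard}, we work with prefixes in which some answers are promised to come last.

\begin{definition}
Let $s$ be a sequence of moves, and let $E$ be a set of answers to distinct calls that are pending in $s$. A \emph{realisation} of $(s,E)$ in $S$ is a run of $S$ with a downward-closed subset linearised by $s$, such that the members of $E$ are maximal moves of the run. The identification of the moves of $s$ with elements of the run is part of the realisation. We write $\Obs(S)$ for the set of pairs $(s,E)$ with $E\ne\emptyset$ that have a realisation in $S$.
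\end{definition}

By Lemma~\ref{lem:shape}(b), $(s,E)$ has a realisation exactly when some trace begins with $s$ and ends with a listing of $E$. Hence $\Tr(S)$ determines $\Obs(S)$. The set $\Obs(S)$ is empty only for $S=\stend$. It also determines the labels of the roots, which form a longest sequence of P-moves at the start of any of its members.

We first recover parallel components.

\begin{lemma}\label{lem:par}
If $\Obs(S)=\Obs(S')$, then there is a bijection between the primes of $S$ and those of $S'$ that preserves $\Obs$.
\end{lemma}
\begin{proof}
Let $R$ list the roots, which are the same for $S$ and $S'$. In this proof, a realisation means a realisation in either of the two states.

A \emph{stage} consists of a pair $(s,E)$ with $s=R\,w_1\cdots w_n$, realisable in both $S$ and $S'$, and disjoint non-empty sets $R_1,\dots,R_n$ of moves of $R$. We refer to $R_j\,w_j$ as the $j$th \emph{block}. We require that every member of $E$ answers a call in some block, and that the following hold.
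\begin{enumerate}
\item[(S1)] In every realisation, each block $R_j\,w_j$ is performed by one prime, whose roots are exactly $R_j$.
\item[(S2)] There is no P-move $p$ such that $(s\,p,E)$ has a realisation.
\end{enumerate}
The primes that perform no block are \emph{idle} in that realisation. They have played only their roots. The pair $(R,\emptyset)$ is a stage with no blocks.

\medskip\noindent\emph{Claim.}
Given a stage, let $r$ be the least number of roots of a prime that is idle in some realisation. Let $D$ be such a prime with $r$ roots, and let $(u,E_D)\in\Obs(D)$. Then the stage can be extended by one block, with $|R_{n+1}|=r$, so that in every realisation the prime $D^*$ performing the new block has $(u,E_D)\in\Obs(D^*)$.

\medskip
Take a realisation in which $D$ is idle, and let $R_{n+1}$ be the roots of $D$ there. Replace the run of $D$ by one that realises $(u,E_D)$, which is possible by Lemma~\ref{lem:shape}(a). Let $w$ be $u$ with the roots removed. Then $(s\,w,E\cup E_D)$ is realisable on one side, and hence on both. Append P-moves to $w$ for as long as the pair stays realisable, and call the result $w_{n+1}$. This process stops, because an O-move enables only boundedly many P-moves. Thus (S2) holds.

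Let $\rho$ be any realisation of $(s\,w_{n+1},E\cup E_D)$. It also realises $(s,E)$, so (S1) holds for the old blocks. We show by induction along $w_{n+1}$ that each of its moves belongs to a prime with a root in $R_{n+1}$. An O-move points to a call in $R_{n+1}$ or earlier in $w$, and belongs to the same prime as that call. A P-move $p$ has a predecessor outside $s$, since otherwise $\rho$ would realise $(s\,p,E)$, contrary to (S2) for the old stage. That predecessor occurs earlier in $w_{n+1}$ and belongs to the same prime as $p$.

Now pick $a\in E_D$, and let $D^*$ be the prime containing $a$ in $\rho$. By the previous paragraph, $D^*$ has a root in $R_{n+1}$. So it is idle for the old stage, and has at least $r$ roots. Apply Lemma~\ref{lem:shape}(c) to $a$. Either $D^*$ has only one root, or all its roots are answered in $s\,w$. In the second case the answers lie in $w$, because $D^*$ was idle, and the only roots answered in $w$ are in $R_{n+1}$. In both cases the roots of $D^*$ lie in $R_{n+1}$. Since $|R_{n+1}|=r$, they are exactly $R_{n+1}$. Therefore $D^*$ performs the whole new block, which proves (S1).

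The run of $D^*$ realises $(R_{n+1}\,w,E_D)$. By Lemma~\ref{lem:shape}(b), the immediate successors of a root point to it. So the roots can be moved back to their places in $u$, or omitted if they do not occur in $u$. This gives $(u,E_D)\in\Obs(D^*)$ and proves the claim.

\medskip
Fix a prime $C$ of $S$ or $S'$, and let $r$ be its number of roots. Starting from $(R,\emptyset)$, apply the claim in three phases. Each phase stops, because each application uses up roots.
\begin{enumerate}
\item Add blocks while some realisation has an idle prime with fewer than $r$ roots.
\item Add blocks while some realisation has an idle prime $D$ with $r$ roots and $\Obs(D)\not\subseteq\Obs(C)$. Each time, use a pair from $\Obs(D)\setminus\Obs(C)$.
\item Add blocks while some realisation has an idle prime with $r$ roots.
\end{enumerate}
Consider any realisation of the final stage. Its primes with $r$ roots are exactly those that perform the blocks of phases 2 and 3. Those of phase 2 have observations outside $\Obs(C)$. Those of phase 3 do not, since they were idle when phase 2 ended. The final stage is realisable on both sides. Hence $S$ and $S'$ have the same number of primes $D$ with $r$ roots and $\Obs(D)\subseteq\Obs(C)$, namely the number of blocks added in phase 3.

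Suppose that some set $\Obs(C)$ occurs with different multiplicities among the primes of $S$ and of $S'$. Choose such a set that is minimal under inclusion. Then the two numbers just compared differ, a contradiction. \qed
\end{proof}

To look past a join, we need a trace after which all the components have certainly finished.

\begin{lemma}\label{lem:isolated}
Every state $F$ has a trace $w$ such that no other trace of $F$ is a prefix or an extension of $w$.
\end{lemma}
\begin{proof}
A \emph{configuration} is $\stend$, a call state, or an expression $(K_1\parallel\dots\parallel K_k);Z$, where $Z$ is a state and the $K_i$ are configurations, not all $\stend$. We read fork states as such expressions, and define runs of configurations as for forks. The roots of a configuration $K$ come from the call states at its leaves.

A \emph{round} from $K\ne\stend$ is determined by a linear order on answers. It plays all the roots. Then, opening no thread, it gives each leaf the first answer that the leaf permits. The next configuration $K'$ is obtained by replacing each leaf with the corresponding continuation, and simplifying $(\stend\parallel\dots\parallel\stend);Z$ to $Z$.

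Any run of $K$ with a linearisation that begins with this round gives each leaf that same answer. Indeed, consider the leaves with a fixed label. The first answer in the order occurs in the round as often as there are leaves permitting it, so it goes to exactly those leaves. The same argument applies to the second answer and the remaining leaves, and so on. Hence the traces of $K$ that begin with the round are precisely the round followed by a trace of $K'$. Also, no trace of $K$ is shorter than the round.

It therefore suffices to reach $\stend$ from $F$ by a sequence of rounds, and to let $w$ be their concatenation. By induction on the rounds, any trace comparable with $w$ in the prefix order begins with all of them, and then stops.

Let $d(S)$ be the length of a shortest path of continuations from $S$ to $\stend$. In each round, put first an answer that decreases $d$ at the leftmost leaf. Give $\stend$ and each call state $S$ the rank $(d(S))$. Give $(K_1\parallel\dots\parallel K_k);Z$ the rank
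\[
\big(d(Z)+1,\ \text{the number of }K_i\ne\stend,\ \text{the rank of the first such }K_i\big).
\]
By induction on the configuration, each round decreases the rank lexicographically. The nesting of ranks is bounded by the height of the automaton, so this order is well-founded and we reach $\stend$. \qed
\end{proof}

\begin{lemma}\label{lem:seq}
Let $S=\fork(D_1,\dots,D_k;Z)$ and $S'=\fork(D'_1,\dots,D'_{k'};Z')$ be primes with $\Obs(S)=\Obs(S')$. Let $F$ and $F'$ be the same forks with continuation $\stend$. Then $\Tr(F)=\Tr(F')$ and $\Obs(Z)=\Obs(Z')$.
\end{lemma}
\begin{proof}
Choose $(z,E)\in\Obs(Z)\cup\Obs(Z')$ with $z$ as short as possible, say in $\Obs(Z)$. We show that $\Tr(F)\subseteq\Tr(F')$ and $(z,E)\in\Obs(Z')$. The reverse inclusion then follows by symmetry.

Let $w$ linearise a run $\rho$ of $F$. Form another linearisation $w^*$ as follows. List the roots first. Then list the non-maximal O-moves in the order of $w$, each followed at once by the P-moves of which it is the last predecessor. List the maximal moves last. By construction,
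\begin{equation}\label{eq:sat}
\text{if an O-move precedes a P-move in $w^*$, then it does so in $w$.}
\end{equation}

Every non-empty proper prefix $u$ of $w^*$ has a pending call. This is clear if $u$ contains no O-move, or if it contains all the non-maximal moves. Otherwise, as $k\ge2$, we can take a component that does not contain the last O-move of $u$. This component is unfinished in $u$, and $u$ contains all of its P-moves whose predecessors are in $u$. So a minimal move of the component outside $u$ is an O-move. It points to a call that is pending in $u$.

We have $(w^*z,E)\in\Obs(S)=\Obs(S')$. Take a realisation $\rho';\zeta$ in $S'$, where $\rho'$ is a run of $F'$ and $\zeta$ of $Z'$. As $\zeta$ is non-empty, it contains the members of $E$, and hence their calls. So $\rho'$ occupies a non-empty prefix of $w^*z$ without pending calls. This prefix must include all of $w^*$. The remainder is a suffix $z'$ of $z$ with $(z',E)\in\Obs(Z')$, and minimality gives $z'=z$.

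Thus $w^*$ linearises $\rho'$. We check that $w$ does too, using Lemma~\ref{lem:shape}(b). The immediate predecessors in $\rho'$ of a P-move precede it in $w$ by~\eqref{eq:sat}. Those of an O-move are determined by the pointers, so they precede it in $\rho$ as well, and hence in $w$. This proves $w\in\Tr(F')$.

Finally, apply Lemma~\ref{lem:isolated} to get a trace $w$ of $F$. A trace of $S$ that begins with $w$ also begins with a trace of $F$, which must be $w$ itself. Hence $\Obs(Z)=\{(s,E)\mid(w\,s,E)\in\Obs(S)\}$. Since $\Tr(F)=\Tr(F')$, the same $w$ works for $S'$. So $\Obs(Z)=\Obs(Z')$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:sep}]
We know that bisimilar states have the same traces, and that traces determine $\Obs$. It remains to show that equality of $\Obs$ satisfies the conditions defining $\approx$.

Let $\Obs(S)=\Obs(S')$. By Lemma~\ref{lem:par}, the two states have the same number of primes. If there are none, both are $\stend$. If there are at least two, both are forks with continuation $\stend$, and the lemma matches their components.

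Otherwise both are prime, and they have the same roots. If they are forks, Lemma~\ref{lem:seq} relates their continuations, and Lemma~\ref{lem:par} applied to $F$ and $F'$ matches their components. If they are calls, they have the same label $\ell$, and the remaining data can be read from $\Obs(S)$.
\begin{itemize}
\item Let $X_a=\{(s,E)\mid(\ell\,a\,s,E)\in\Obs(S)\}$. The answer $a$ is permitted if and only if $X_a\ne\emptyset$ or $(\ell,\{a\})\in\Obs(S)$. In that case $\Obs(S_a)=X_a$.
\item We have $q\in U$ and $w\checkmark\in\Tr(T_q)$ if and only if $w$ ends with the answer to $q$, opens no further thread on $\ell$, and $\ell\,q\,w$ is a prefix of $s$ for some $(s,E)\in\Obs(S)$. This is because, while $\ell$ is pending and has only one thread, every move belongs to that thread.
\end{itemize}
So the two calls have the same $A$ and $U$, and their corresponding states $S_a$ and $T_q$ have equal $\Obs$. Decidability follows from Lemma~\ref{lem:reduce} and the computability of $\approx$. \qed
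\end{proof}

\section{Passive $\fica$}\label{sec:passive}

An occurrence of a declared identifier is \emph{captured} by an operand or an argument if that subterm contains the occurrence but not the declaration.

\begin{definition}[Passive $\fica$]
A term is \emph{passive} if, in its normal form, every captured occurrence of a declared identifier $x$ is the $x$ of a subterm $!x$.
\end{definition}

For example, both sides of the equivalence
\[
\begin{array}{cl}
 & \kw{newvar}\ x\ \kw{in}\ \big(x:=e;\ f(\cond{!x}{(a\parallel b)}{c})\big)\\
\cong & \cond{e}{f(b\parallel a)}{f(c)}
\end{array}
\]
are passive, whereas $\kw{newvar}\ x\ \kw{in}\ (f(x:=1);\,!x)$ is not. Nothing is required of free or $\lambda$-bound identifiers, even if they have type $\kw{var}$ or $\kw{sem}$.

\begin{theorem}\label{thm:trans}
Given a passive term $M$ and an initial question $q$, one can construct a body $S$ of depth $0$ such that $q\,w\in\comp(M)$ if and only if $w\checkmark\in\Tr(S)$.
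\end{theorem}
\begin{proof}
Assume that $M$ is in normal form. A \emph{strand} is $M$ itself, an operand, or an argument. The \emph{own code} of a strand is what remains after removing the strands inside it. By induction on nesting, we build an automaton for each strand, each of its initial questions, and each valuation $\nu$ of the variables declared around it.

Evaluate the own code sequentially, keeping track of the variables and semaphores declared in it. A captured $!x$ evaluates to $\nu(x)$, and the parameter of a $\kw{mkvar}$ is replaced by the value being written. An \emph{evaluation state} consists of a position in the own code, the questions and intermediate values of the enclosing constructs, and the values of the declared identifiers. There are finitely many evaluation states, and evaluation is deterministic. So from each of them we can compute which of the following happens first.
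\begin{itemize}
\item Evaluation puts a question $q'$ to $x\,N_1\cdots N_h$, where $x$ is free or $\lambda$-bound. We create a call state for the copy of $q'$ in the type of $x$, with the level of the binder of $x$. Each answer leads to the state constructed by resuming evaluation with that answer. Each initial question of each $N_j$ leads to the automaton for $N_j$ under the current valuation.
\item Evaluation reaches $N_1\parallel N_2$. We create a fork. Its components are the automata for $N_1$ and $N_2$ under the current valuation, and its continuation resumes evaluation.
\item Evaluation finishes. We use $\stend$ in an operand, and the appropriate return state otherwise.
\item Evaluation blocks, reaches $\kw{div}$, or repeats an evaluation state. We use a state without runs, such as a fork that is its own continuation.
\end{itemize}

The definition of runs mirrors every clause of Section~\ref{sec:games} except the one for declarations. So consider an identifier $x$ declared in the own code of a strand. By passivity, every question on $x$ other than a read comes from that own code, which is suspended whenever a strand inside it is running.

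It follows that, in each play kept by the declaration, the own code receives the answers given by sequential evaluation. Each read in an inner strand receives the value that $x$ had when the own code was suspended. Conversely, any interleaving of the inner strands under that value comes from a play kept by the declaration: insert each read together with its answer. After erasing the moves on $x$, we therefore obtain exactly the traces of the automaton. \qed
\end{proof}

\begin{theorem}\label{thm:main}
Contextual equivalence of passive terms $\Gamma\vdash M,N:\theta$ is decidable, for all $\Gamma$ and $\theta$. We have $M\cong N$ if and only if, for every initial question, either neither of the two automata has a run, or their reduced forms are bisimilar.
\end{theorem}
\begin{proof}
Combine Theorems~\ref{thm:fa}, \ref{thm:trans} and~\ref{thm:sep} with Lemma~\ref{lem:reduce}. \qed
\end{proof}

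In particular, equivalent passive terms have the same partially ordered runs, although contexts see only interleavings.

\section{Beyond passive equivalence}\label{sec:limits}

Trace equivalence is often decided by testing two inclusions. That route is closed here, even for a small part of passive $\fica$.

\begin{theorem}\label{thm:approx}
Contextual approximation is undecidable for commands without declarations and without $\kw{while}$, whose free identifiers have base types except for one $f:\kw{com}\to\kw{com}$.
\end{theorem}
\begin{proof}
We use automata with transitions $\delta=(p,\sigma,z,p')$, where $\sigma\in\{0,1\}$ is a letter and $z\in\{-1,0,1\}$ is a weight. A path from the initial state to a final state is \emph{accepting} if the partial sums of its weights are non-negative and their total is $0$. It is undecidable whether such an automaton accepts all non-empty words. This is classical (cf.~\cite{Iba79}), and we recall the argument.

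Encode the instructions of a two-counter machine by binary blocks of fixed length. The automaton accepts every word that does not encode a control path to the halting state. It may also guess a decrement, and check that the earlier increments and decrements of that counter cancel. Or it may guess a zero test, and make the same check while omitting at least one increment. The first illegal step on a path is caught in one of these ways, and a legal computation is never accepted. So all non-empty words are accepted if and only if the machine does not halt.

\medskip\noindent\emph{Paths as vectors.}
By adding a parity bit and fresh initial and final states, we may assume that no transition is a self-loop, none enters the initial state, and there is a single final state $\mathit{fin}$, distinct from the initial one. Let $I$ consist of the non-initial states and a further symbol $\#$. For $\delta=(p,\sigma,z,p')$, let $e_\delta\in\{-1,0,1\}^I$ have entry $z$ at $\#$, entry $1$ at $p'$, entry $-1$ at $p$ if $p$ is not initial, and $0$ elsewhere. Then a sequence $\delta_1\cdots\delta_n$ is an accepting path if and only if
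\begin{equation}\label{eq:vas}
\sum_{i\le j}e_{\delta_i}\ge0\ \text{ for all }j\le n,
\quad\text{and}\quad
\sum_{i\le n}e_{\delta_i}\text{ is the unit vector at }\mathit{fin}.
\end{equation}
Necessity is clear. Conversely, summing the state coordinates in~\eqref{eq:vas} shows that exactly one $\delta_i$ leaves the initial state. By non-negativity, it is $\delta_1$. Inductively, the state coordinates of the $j$th partial sum form the unit vector at the target of $\delta_j$, so $\delta_{j+1}$ must start there.

\medskip\noindent\emph{The terms.}
We use identifiers $k,c:\kw{exp}$ and $m,a_r:\kw{com}$ for $r\in I$. All non-zero values will be treated alike, so we write them as $1$. Let $[c=\sigma]$ evaluate $c$ once and diverge unless the result is $\sigma$. Let $\mathit{try}(c)$ evaluate $c$ once and ignore the result. Let $a^j$ be the parallel composition of $j$ copies of $a$, with $a^0=\kw{skip}$.

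Anonymous calls can simulate choice. Fix $b$ such that $2^b$ is at least $3$ and at least the number of transitions. Let $\mathit{offer}$ be the sequential composition of $b$ copies of $[k=0]\parallel[k=1]$. Let $\mathit{choose}(N_1,\dots,N_j)=X\parallel Y$, where $Y$ performs $\mathit{try}(k)$ $b$ times in sequence. The term $X$ is a tree of conditionals that evaluates $k$ $b$ times. It continues as $N_i$ if the results spell $i-1$ in binary, and diverges if there is no such $N_i$.

The two calls in each phase of $\mathit{offer}$ can be shared between $X$ and $Y$ either way round. So $\mathit{choose}$ can reproduce any trace of $\mathit{offer}$ and then continue as any $N_i$. Conversely, erasing the moves on $k$ from a trace of $\mathit{choose}$ leaves a trace of some $N_i$ with its own moves on $k$ erased. Define
\[
\begin{array}{rcl}
B &=& \big(\parallel_{r\in I}a_r\big);\ \mathit{try}(c),\\[1mm]
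B_\delta &=& \big(\parallel_{r\in I}a_r^{\,1-e_\delta(r)}\big);\ [c=\sigma]\qquad\text{for }\delta=(p,\sigma,z,p'),\\[1mm]
G &=& \mathit{offer};\ f(\mathit{offer};\,m;\,B),\\[1mm]
H &=& \mathit{choose}\big(\ f(\kw{div}),\\
 && \phantom{\mathit{choose}\big(\ }(m;m)\parallel f(\mathit{choose}(m;B,\ B)),\\
 && \phantom{\mathit{choose}\big(\ }a_{\mathit{fin}}\parallel f\big(m\parallel\mathit{choose}((B_\delta)_\delta)\big)\ \big).
\end{array}
\]
We claim that $G\lesssim H$ if and only if the automaton accepts all non-empty words.

\medskip\noindent\emph{Suppose that it does.}
Take a complete play of $G$. We distribute its calls among the parts of $H$. Calls to $k$ stay with the thread or main program that made them, so every $\mathit{choose}$ may select any alternative.

If no thread is opened, use the first alternative of $H$. If some call to $m$ is answered before another is made, use the second. Give those two calls to $m;m$. The two threads that made them select $B$, and all the others select $m;B$.

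Otherwise, every call to $m$ precedes every answer to $m$, and we use the third alternative. Number the threads $1,\dots,n$ in the order of their calls to $c$. Let $\delta_1\cdots\delta_n$ be an accepting path for the word formed by the answers to these calls. Thread $j$ keeps its calls to $m$ and $c$, and selects $B_{\delta_j}$. Hand out the calls to each $a_r$ in the order of their original threads, giving $1-e_{\delta_j}(r)$ of them to thread $j$. By~\eqref{eq:vas}, thread $j$ receives only calls made by threads $1,\dots,j$. A single call is left over, to $a_{\mathit{fin}}$, and it goes to the main program.

The orderings required by $H$ hold. Thread $j$ finishes its $\mathit{offer}$ before calling $m$, hence before any answer to $m$, and hence before any call to an $a_r$. The calls it receives from a thread $i\le j$ are answered before thread $i$ calls $c$, and hence before thread $j$ does. So the play is in $\comp(H)$.

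\medskip\noindent\emph{Suppose that $G\lesssim H$.}
Let $\sigma_1\cdots\sigma_n$ be a non-empty word. Consider a complete play of $G$ in which $n$ threads all call $m$ before any of these calls is answered. The threads then finish one after another, the $j$th receiving $\sigma_j$ from $c$. Only the third alternative of $H$ can produce this play.

In a run of $H$ that produces it, let $B_{\delta_j}$ be selected by the thread making the $j$th call to $c$. Then $\delta_j$ reads $\sigma_j$. When that call is made, each $a_r$ has been called exactly $j$ times, and the terms $B_{\delta_1},\dots,B_{\delta_j}$ have made all their calls to $a_r$. Hence $\sum_{i\le j}(1-e_{\delta_i}(r))\le j$. Counting all the calls to $a_r$, including the one to $a_{\mathit{fin}}$ in the main program, gives the second half of~\eqref{eq:vas}. So the word is accepted. \qed
\end{proof}

A captured occurrence that violates passivity concerns either a variable or a semaphore, and is captured by an operand or by an argument. This gives four kinds of violation, and none of them can be admitted.

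\begin{theorem}\label{thm:capture}
For each of the four kinds, contextual equivalence is undecidable for second-order terms without $\kw{while}$ whose violations of passivity are all of that kind.
\end{theorem}
\begin{proof}
Take $G$ and $H$ from the previous proof, and fresh identifiers $g:\kw{exp}$, $h:\kw{com}\to\kw{com}$ and $h':\kw{com}\to\kw{com}\to\kw{com}$. For each kind we give a term $W(N)$ such that $W(G)\cong W(H)$ if and only if $G\lesssim H$. In each case, $N$ can run in some situations, and in all of them $H$ could run instead.

\medskip\noindent\emph{Variables in operands.} Let
\[
\begin{array}{rl}
W_1(N)= & \kw{newvar}\ x,y\ \kw{in}\ (x:=g\parallel y:=g);\\
 & \cond{!x}{(\cond{!y}{H}{N})}{H}.
\end{array}
\]
The two calls to $g$ are followed by a trace of $H$, whatever their answers. They may also be followed by a trace of $N$ when exactly one answer is zero. In that situation $H$ is reached by exchanging the two calls.

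\medskip\noindent\emph{Semaphores in operands.} Let $V(N)=\cond{g}{(\kw{grab}(s);N)}{\kw{grab}(t)}$ and
\[
W_2(N)=\kw{newsem}\ s,t\ \kw{in}\ \big(V(N)\parallel V(H)\big).
\]
Each semaphore can be grabbed only once. So a complete play interleaves a call to $g$ answered by zero with a call to $g$ answered by a non-zero value and followed by a trace of $N$ or of $H$. All such interleavings occur.

\medskip\noindent\emph{Variables in arguments.} Let
\[
\begin{array}{rl}
W_3(N)= & \kw{newvar}\ x,y\ \kw{in}\ h\big(\cond{!x}{\kw{skip}}{(y:={!x};\,x:=1)}\big);\\
 & \cond{!y}{N}{H}.
\end{array}
\]
Every complete interaction with $h$ can leave $y=0$, since each thread may execute all of its code as soon as it is opened. Some interactions can also leave $y=1$: one thread sets $x$ between the two reads of another.

\medskip\noindent\emph{Semaphores in arguments.} Let $W_4(N)=\kw{newsem}\ s,t,u,v,u',v'\ \kw{in}\ h'\,N_1\,N_2$, where
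\[
\begin{array}{l}
N_1=\kw{grab}(u);\kw{release}(v);V(N);\kw{grab}(u');\kw{release}(v'),\\
N_2=\kw{grab}(v);\kw{release}(u);V(H);\kw{grab}(v');\kw{release}(u').
\end{array}
\]
Because of $s$ and $t$, a complete play has at most two threads. Because of $u$ and $v$, it has equally many threads of $N_1$ and of $N_2$. So it has either no thread or one of each. In the latter case, the two handshakes ensure that both threads are opened before either $V$ starts, and that neither returns until both copies of $V$ have finished. Between the openings and the returns we see an arbitrary trace of $W_2(N)$.

\medskip
In all four cases the new identifiers do not occur in $G$ or $H$. So erasing their moves from the complete plays of $W(N)$ recovers the plays of $N$ and of $H$, together with $\mv{run}\,\mv{done}$ in the case of $W_4$. That extra play arises only when $h'$ opens no thread. By the descriptions above, $W(G)$ and $W(H)$ have the same complete plays exactly when $\comp(G)\subseteq\comp(H)$. Now apply Theorems~\ref{thm:fa} and~\ref{thm:approx}. \qed
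\end{proof}

The term $W_1(N)$ has no race on $x$ or $y$. It merely passes two results across a join, as does the parallel $\kw{let}$ of~\cite{CC24}. Thus freedom from races on local state is not enough for decidability.

\section{Conclusion and further work}

We have shown that contextual equivalence is decidable for passive $\fica$ at all types, and that it amounts to bisimilarity of fork-join automata. Among the fragments defined by which kinds of capture are allowed, the passive one is the largest with this property. Even there, approximation is undecidable.

We have not determined the exact complexity of the problem. It would also be interesting to know whether Theorem~\ref{thm:sep} survives the addition of recursion, since Lemma~\ref{lem:isolated} relies on a bound on the nesting of forks. Another question is whether an analogous result holds for contexts without semaphores, which induce a coarser equivalence~\cite{Mur10}.

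\end{document}
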